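\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^{\alpha/2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PV}{\mathrm{PV}\!}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\newtheorem{mthm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Sharp Hopf type lemmas for fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the Hopf type lemma for anti-symmetric supersolutions of fractional equations, both with a singular linear term and with a non-Lipschitz nonlinear term. For coefficients controlled by the distance to the plane, we also find the exact growth rate of solutions. The results contain the lemma of Li and Chen and its later version for bounded coefficients.
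\end{abstract}
\bigskip

\section{Introduction}

Hopf's lemma says that a positive supersolution of an elliptic equation leaves a boundary zero with nonzero slope. In the method of moving planes it is applied to the difference between a solution and its reflection. For fractional equations this difference is negative on a whole half space, and the operator sees those values, so a separate lemma for anti-symmetric functions is needed. In this paper, we determine the lower order terms for which such a lemma is true.

For $n\geq 1$ and $0<\alpha<2$, the fractional Laplacian is
$$\fl u(x)=C_{n,\alpha}\,\PV\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\,dy .$$

Li and Chen \cite{LC} proved a Hopf type lemma for solutions of $\fl w+cw=0$ that are odd in $x_1$ and positive for $x_1>0$. They allow $c=o(x_1^{-2})$, but require $w$ to be $C^3$ across the plane. Soave and Valdinoci \cite{SV}, and Dipierro, Poggesi, Thompson and Valdinoci \cite{DPTV1}, treated weak supersolutions, but with bounded $c$. The Harnack inequalities in \cite{DTV,DKTV} and the recent quantitative lower bound in \cite{DPTV2} also assume that $c$ is bounded. There is a version for the fractional $p$-Laplacian \cite{JL}, an operator we do not consider here. For the Laplacian, the Hopf lemma with singular coefficients was studied in \cite{OP,PW}.

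To see which lower order terms arise, let $u$ solve
\begin{equation}
\fl u=f(u),\quad x\in\R^n ,
\label{ex}
\end{equation}
and suppose that the moving plane has stopped at $x_1=0$. Put
$$\Sigma=\{x=(x_1,x')\mid x_1>0\},\qquad B_\rho^+=B_\rho(0)\cap\Sigma ,$$
and let $\nu=-e_1$ be the outward normal. The function $w(x)=u(-x_1,x')-u(x)$ is anti-symmetric and nonnegative in $\Sigma$. To finish the argument, one wants $\partial w/\partial\nu<0$ at a given point of the plane, say the origin, unless $w\equiv0$. If $-c$ is the difference quotient of $f$, then
\begin{equation}
\fl w+c(x)w\geq0\quad\mbox{in }B_1^+ .
\label{lin}
\end{equation}
If $g$ is a modulus of continuity of $f$, then
\begin{equation}
\fl w+g(w)\geq0\quad\mbox{in }B_1^+ .
\label{non}
\end{equation}
When $f$ is not Lipschitz, $c$ need not be bounded and $w$ need not be $C^3$. We therefore ask exactly which $c$ and $g$ are allowed.

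Let $\cA$ be the class of measurable anti-symmetric functions $w$ with $w\geq0$ in $\Sigma$ and
$$0<\|w\|:=\int_\Sigma\frac{x_1\,w(x)}{(1+|x|)^{n+2+\alpha}}\,dx<\infty .$$
The inequality $\fl w+F\geq 0$ in $B_1^+$ means that $F\in L^1_{loc}(B_1^+)$ and
$$\int_\Sigma\big(w\,\fl\varphi+F\varphi\big)\,dx\geq0$$
for all $0\leq\varphi\in C_c^\infty(B_1^+)$, extended anti-symmetrically. This includes classical and weak supersolutions, and it assumes nothing at $\partial\Sigma$. Throughout, $c\in L^1_{loc}(\Sigma)$. We call $w$ a {\em supersolution} if (\ref{lin}) holds, and a {\em solution} if it holds with equality. We write $A\asymp B$ when $A/B$ lies between two positive constants.

\begin{mthm} (A necessary and sufficient condition on $c$)
\label{t1}

Let $\Theta(x)=x_1|x|^{-(n+2-\alpha)/2}$, and consider the condition
\begin{equation}
\int_{B_1^+}c^+\,(\Theta-\phi)^2\,dx<\infty\quad\mbox{for some anti-symmetric }\phi\in H^{\alpha/2}(\R^n).
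\label{H}
\end{equation}

(i) If (\ref{H}) holds, there is $\epsilon=\epsilon(n,\alpha,c)>0$ such that every supersolution $w\in\cA$ satisfies $w\geq\epsilon\|w\|x_1$ in $B_1^+$, outside a set of Lebesgue density zero at the origin. In particular, if $w$ is differentiable at $0$, then
$$\frac{\partial w}{\partial\nu}(0)\leq-\epsilon\|w\|<0 .$$

(ii) If $c\geq0$ and (\ref{H}) fails, there is a solution $w\in\cA$ with $w(x)/x_1\to0$ as $x\to0$. It is differentiable at $0$, and $\nabla w(0)=0$.
\end{mthm}

\begin{rem}
The function $\Theta$ just fails to be in $H^{\alpha/2}$ near $0$. The choice $\phi=0$ gives the sufficient condition
$$\int_{B_1^+}\frac{x_1^2\,c^+(x)}{|x|^{n+2-\alpha}}\,dx<\infty ,$$
which holds if $c^+\in L^p(B_1^+)$ with $p\geq1$ and $p>n/\alpha$. Other choices go beyond any condition on the size of $c$. Let $n>\alpha$, $0<\delta_k<1/8$ and $\sum\delta_k^{n-\alpha}<\infty$. Then $c$ may be arbitrarily large on the balls $B_{2^{-k}\delta_k}(2^{-k}e_1)$ if it is bounded elsewhere: take for $\phi$ the function $\Theta$, cut off to the doubled balls and their reflections.

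Condition (\ref{H}) is a test of Wiener type. Its closest relative is the criterion of Dal Maso and Mosco \cite{DM} for second order operators. Zeros of supersolutions of nonlocal Schr\"odinger equations were studied in \cite{GV,Kl}.
\end{rem}

Next, we find the growth rate of $w$ when $c$ is controlled by the distance to the plane. Define
\begin{equation}
\kappa(q)=\frac{\Gamma(2+q)}{\Gamma(2+q-\alpha)}\,\frac{\sin(\pi q/2)}{\sin(\pi(\alpha-q)/2)},
\qquad \kappa_0=2(1+\alpha)C_{1,\alpha}.
\label{kap}
\end{equation}
We will see that $\kappa$ is an increasing bijection from $[0,\alpha)$ to $[0,\infty)$. We call $m:(0,1]\to[0,\infty)$ {\em admissible} if $1/(1+m)$ has bounded variation and
\begin{equation}
1+m(s)\asymp1+m(t)\quad\mbox{for }1/2\leq s/t\leq2 .
\label{dbl}
\end{equation}
Every monotone $m$ satisfying (\ref{dbl}) is admissible.

\begin{mthm} (The exact growth rate)
\label{t2}

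Let $m$ be admissible, let $0<\rho\leq1$, and put
$$\Phi(t)=\frac{t}{1+m(t)}\exp\left(-\int_t^1\kappa^{-1}(m(s))\,\frac{ds}{s}\right).$$
There is $C=C(n,\alpha,m,\rho)$ with the following properties.

(i) If $c\leq x_1^{-\alpha}m(x_1)$ in $B_\rho^+$, then every supersolution $w\in\cA$ satisfies
$$w(x)\geq C^{-1}\|w\|\,\Phi(x_1)\quad\mbox{a.e. in }B^+_{\rho/2}.$$

(ii) If $c\geq x_1^{-\alpha}m(x_1)$ in $B_1^+$, then there exist solutions $w\in\cA$ with $w\leq x_1$ in $\Sigma$, and each of them satisfies
$$w(x)\leq C\,\Phi(x_1)\quad\mbox{a.e. in }B^+_{1/2}.$$
\end{mthm}

As $t\to0$, this one formula gives
\begin{equation}
\Phi(t)\asymp\left\{\begin{array}{ll}
t&\mbox{if }\int_0^1m(s)\,ds/s<\infty,\\
t^{1+q}&\mbox{if }m\equiv\kappa(q),\\
t^{1+\alpha}|\log t|^{\kappa_0/A-1}&\mbox{if }m(t)=A|\log t|,\\
t^{1+\beta}&\mbox{if }m(t)=At^{\alpha-\beta},\ \beta>\alpha,
\end{array}\right.
\label{rates}
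\end{equation}
where $A>0$. If the integral in the first line diverges, then $\Phi(t)=o(t)$. The last three lines show why smoothness can make up for a very singular coefficient: a smooth $w$ with zero slope would be smaller than $\Phi$.

\begin{cor} (Regularity of $w$ against growth of $c$)
\label{c1}

Let $w\in\cA$ be a supersolution, continuous in $B_1^+$, with $w(te_1)=\ell t+O(t^{1+\beta})$ as $t\to0^+$, for some $\beta>0$. Then $\frac{\partial w}{\partial\nu}(0)=-\ell<0$ in each of the following cases, where $x\to0$ within $\Sigma$:

(a) $\beta<\alpha$ and $\limsup x_1^\alpha c(x)<\kappa(\beta)$;

(b) $\beta=\alpha$ and $\limsup x_1^\alpha c(x)/|\log x_1|<\kappa_0$;

(c) $\beta>\alpha$ and $\limsup x_1^\beta c(x)\leq0$.

\noindent The conclusion is false if equality is allowed in (a) or (b), or if $0$ is replaced by any positive number in (c).
\end{cor}

\begin{rem}
An odd $C^3$ function of $t$ equals $\ell t+O(t^3)$. Hence the theorem of \cite{LC} is contained in the case $\beta=2$, and its $o(x_1^{-2})$ cannot be weakened to $O(x_1^{-2})$. The lemma of \cite{SV,DPTV1} is the case $m(t)=At^\alpha$ of Theorem \ref{t2}(i). For potentials of power type, related decay rates are known from heat kernel estimates; see \cite{JW,CKSV} for the critical power and \cite{CS} for supercritical ones. Theorem \ref{t2} also covers the transitions between these regimes.
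\end{rem}

Finally, we turn to (\ref{non}).

\begin{mthm} (A necessary and sufficient condition on $g$)
\label{t3}

Let $g$ be a concave increasing bijection of $[0,\infty)$. If $\alpha\leq1$, assume in part (i) that $g(s)/s^\gamma$ is nondecreasing for some $\gamma>1-\alpha$. Consider the condition
\begin{equation}
\int_0^1\frac{ds}{g(s)^{1+\alpha}}=\infty .
\label{O}
\end{equation}

(i) If (\ref{O}) holds and $w\in\cA$ satisfies (\ref{non}), then $w\geq\epsilon x_1$ a.e. in $B_R^+$ for some $\epsilon,R>0$.

(ii) If (\ref{O}) fails, there is a bounded $w\in\cA$, smooth in $\Sigma$, which satisfies $\fl w+g(w)\geq0$ for small $x_1>0$, and $w=o(x_1^{1+\alpha})$ as $x_1\to0^+$.
\end{mthm}

\begin{rem}
Since $1/(1+\alpha)>1-\alpha$, the Hopf type lemma is available for locally bounded solutions of (\ref{ex}) as soon as $f$ is locally H\"older continuous with exponent $1/(1+\alpha)$. No smaller power is allowed in (\ref{non}). Condition (\ref{O}) plays the part of V\'azquez's condition \cite{V} for the Laplacian, which excludes every power less than $1$.
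\end{rem}
\bigskip

{\bf Preparations for the Proofs}.

We use the lifting to two more dimensions that Dipierro, Kwa\'snicki, Thompson and Valdinoci \cite{DKTV} applied to the Harnack inequality. Let
$$N=n+2,\quad X=(\xi,x')\in\R^3\times\R^{n-1},\quad r=|\xi|,\quad Z=\{r=0\}.$$
Denote by $L$ the operator $\fl$ in $\R^N$, by $D_R(X_0)$ the balls of $\R^N$, and write $D_R=D_R(0)$. For anti-symmetric $w$ put $\tilde w(X)=w(r,x')/r$. For the coefficient put $c(X)=c(r,x')$. For anti-symmetric Schwartz functions, Bochner's relation (see \cite[Section 4]{DKTV}) and polar coordinates give
\begin{equation}
\big(\fl\varphi\big)^{\sim}=L\tilde\varphi,\qquad \int_{\R^N}\tilde\varphi_1\tilde\varphi_2\,dX=4\pi\int_\Sigma\varphi_1\varphi_2\,dx .
\label{boch}
\end{equation}
Hence the lifting maps the anti-symmetric functions in $H^{\alpha/2}(\R^n)$ onto the functions in $H^{\alpha/2}(\R^N)$ that are radial in $\xi$. Averaging test functions over rotations of $\xi$, we also see that $\fl w+F\geq0$ in $B_\rho^+$ if and only if $L\tilde w+\tilde F\geq0$ in $D_\rho\setminus Z$, in the sense of distributions. Set
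$$M_v(X_0,R)=\int_{\R^N}\frac{|v(Y)|\,dY}{(R+|Y-X_0|)^{N+\alpha}},\qquad\|v\|_*=M_v(0,1).$$
Then $M_{\tilde w}(0,R)\geq\|\tilde w\|_*=4\pi\|w\|$ for $R\leq1$.

Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta(t)=1$ for $t\leq1$ and $\zeta(t)=0$ for $t\geq2$, and let $\zeta_s(X)=\zeta(r/s)$. Since $Z$ has codimension three, for $\chi\in C_c^\infty(\R^N)$ and $s\leq1$ we have
\begin{equation}
\|L(\chi\zeta_s)\|_{L^1}\leq C\|\chi\zeta_s\|_{W^{2,1}}\leq C_\chi\, s .
\label{cut}
\end{equation}

In the first lemma, the mass of $v$ pays for the error made by a barrier. This idea is familiar from \cite{FJ,DPTV1}. We combine it with Kato's inequality, proved by convexity as in \cite{CC}.

\begin{lem}
\label{l1}
There is $\delta=\delta(N,\alpha)>0$ with the following property. Let $D=D_R(X_0)$, $v\geq0$ and $M=M_v(X_0,R)<\infty$. Let $b\in L^\infty(\R^N)$ satisfy $b\leq\delta R^\alpha M$. Suppose that
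$$L(b-v)\leq F\quad\mbox{in }D\setminus Z,$$
where $F\in L^1_{loc}(D\setminus Z)$ and $F\leq\delta M$ a.e. on $D\cap\{b>v\}$. Then $v\geq b$ a.e. in $D_{R/2}(X_0)$.
\end{lem}

{\em Proof.} After a translation and a dilation, which only move $Z$, we have $D=D_1$. We may assume $M>0$. Fix a smooth $\eta:\R^N\to[0,1]$ that vanishes in $D_{1/2}$ and equals $1$ outside $D_{3/4}$. Let $z=b-\delta M\eta-v$. Then $z^+$ is bounded and vanishes outside $D_{3/4}$. Also $z^-\geq v-\delta M$, so that
$$\|z^-\|_*\geq M-\delta M\|1\|_* .$$

Let $S$ be smooth and convex, with $S=0$ on $(-\infty,0]$ and $S'\leq1$. Since $S(t)=S(t^+)\geq S(p)+S'(p)(t^+-p)$, we have
$$S(p)-S(t)\leq S'(p)\,(p-t-t^-).$$
Let $z_\sigma$ and $F_\sigma$ be mollifications. As $|X-Y|\leq1+|Y|$ for $X\in D_1$, on any compact subset of $D_1\setminus Z$ and for small $\sigma$ we obtain
$$LS(z_\sigma)\leq S'(z_\sigma)\big(F_\sigma+\delta M\|L\eta\|_\infty-C_{N,\alpha}\|z_\sigma^-\|_*\big).$$
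Let $\sigma\to0$, noting that $\|z_\sigma-z\|_*\to0$, and then let $S'$ increase to $\one_{(0,\infty)}$. We have $F\leq\delta M$ where $z>0$. If $\delta(1+\|L\eta\|_\infty+C_{N,\alpha}\|1\|_*)\leq C_{N,\alpha}/2$, it follows that
$$Lz^+\leq-\tfrac12C_{N,\alpha}M\,\one_{\{z>0\}}\quad\mbox{in }D_1\setminus Z .$$
Test this with $\chi(1-\zeta_s)$, where $\chi\in C_c^\infty(D_1)$, $0\leq\chi\leq1$, and $\chi=1$ on $D_{3/4}$. Letting $s\to0$ and using (\ref{cut}), we get
$$\int z^+L\chi\leq-\tfrac12C_{N,\alpha}M\,|\{z>0\}| .$$
The left side is nonnegative, because $L\chi\geq0$ where $\chi=1$. Hence $z\leq0$ a.e. \qed

The linear case is a comparison with a constant independent of $c$, in the spirit of the uniform boundary Harnack principle of \cite{BKK}.

\begin{lem}
\label{l2}
Let $D$, $v$, $M$ be as above, and let $0\leq c\in L^1_{loc}(D\setminus Z)$ with $cv\in L^1_{loc}(D\setminus Z)$. Suppose that $0\leq b\leq R^\alpha$ in $\R^N$, and that
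$$Lv+cv\geq0,\qquad Lb+cb\leq1\qquad\mbox{in }D\setminus Z .$$
Then $v\geq\delta Mb$ a.e. in $D_{R/2}(X_0)$.
\end{lem}

{\em Proof.} Apply Lemma \ref{l1} to $\delta Mb$, with $F=\delta M-c(\delta Mb-v)$. \qed

Let $\cE$ be the bilinear form of $L$, write $\cE(\varphi)=\cE(\varphi,\varphi)$, and let $\dot H\subset L^{2N/(N-\alpha)}$ be the completion of $C_c^\infty(\R^N)$ under $\cE$. Let $G$ be the fundamental solution of $L$, a positive multiple of $|X|^{\alpha-N}=\tilde\Theta(X)^2$. We use the following standard fact \cite{La}. If $\mu\geq0$ and $\int(G*\mu)\mu<\infty$, then $G*\mu\in\dot H$, and $\cE(G*\mu,\varphi)=\int\mu\varphi$ for all $\varphi\in\dot H$.

\begin{lem}
\label{l3}
Let $0<\rho\leq1$ and $c\geq0$ in $D_\rho$. There is an upper semicontinuous function $h:\R^N\to[0,1]$, radial in $\xi$, such that
$$h=1-G*\mu\ \mbox{ everywhere},\qquad\mu=c\,h\,\one_{D_\rho}\in L^1(\R^N).$$
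Thus $Lh+ch=0$ in $D_\rho$, and $h\to1$ at infinity. Moreover,
\begin{equation}
1-h(0)\leq C\left(\cE(\varphi)+\int_{D_\rho}c\,(\tilde\Theta-\varphi)^2\right)
\label{key}
\end{equation}
for all $\varphi\in H^{\alpha/2}(\R^N)$, where $C=C(N,\alpha)$.
\end{lem}

{\em Proof.} Let $c_j=\min\{c,j\}\one_{D_\rho}$, and let $U_j$ be the unique minimizer of $\cE(U)+\int c_j(1-U)^2$ in $\dot H$. It is radial in $\xi$, and $0\leq U_j\leq1$ by truncation. Its equation is $LU_j=\mu_j:=c_j(1-U_j)$, so $U_j=G*\mu_j$, a continuous function. Testing the difference of two equations with $(U_j-U_{j+1})^+$ shows that $U_j$ increases to a limit $U$.

Put $\mu=c(1-U)\one_{D_\rho}$. By dominated convergence, $\mu_j\to\mu$ in $L^1(\{r>s\})$ for each $s>0$. If $0\leq\chi\in C_c^\infty$ equals $1$ on $D_1$, then (\ref{cut}) gives
$$\int_{\{r\leq s\}}\mu_j\leq\int U_j\,L(\chi\zeta_s)\leq Cs .$$
Hence $\mu_j\to\mu$ in $L^1(\R^N)$, and $U=G*\mu$ a.e. By Fatou's lemma, $G*\mu$ is lower semicontinuous and at most $1$ everywhere. We take $h=1-G*\mu$.

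For $\varphi\in C_c^\infty$, Picone's elementary inequality
$$(p_1-p_2)\left(\frac{t_1^2}{p_1}-\frac{t_2^2}{p_2}\right)\leq(t_1-t_2)^2,\qquad p_1,p_2>0,$$
yields
$$\frac12\int\mu_j\varphi^2\leq\int\frac{\mu_j\varphi^2}{1+U_j}=\cE\Big(U_j,\frac{\varphi^2}{1+U_j}\Big)\leq\cE(\varphi).$$
Since $\mu_j$ is bounded, $\int\mu_j\varphi^2\leq2\cE(\varphi)$ for all $\varphi\in H^{\alpha/2}$. As $\mu_j\leq c\one_{D_\rho}$,
$$\int\mu_j\tilde\Theta^2\leq2\int_{D_\rho}c\,(\tilde\Theta-\varphi)^2+4\cE(\varphi).$$
Now (\ref{key}) follows from $1-h(0)=\int G\mu$ and Fatou's lemma. \qed

{\bf Proof of Theorem \ref{t1}}.

A supersolution for $c$ is also one for $c^+$, so we assume $c\geq0$. Let $h$ and $\mu$ be given by Lemma \ref{l3}. The dyadic splitting below is the one used in the classical Wiener test \cite{La}.

1) {\em The behavior of $h$ near $0$.} For $k\geq0$, let
$$A_k=\{2^{-k-1}\leq|X|<2^{-k}\},\qquad A_k^*=\{2^{-k-2}\leq|X|<2^{-k+1}\},$$
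$$P_k=G*(\mu\one_{A_k^*}),\qquad d_k=2^{k(N-\alpha)}\int_{A_k^*}\mu .$$
Since $\int G\mu\leq1$ and $P_k\leq1$, we have
\begin{equation}
\sum_kd_k<\infty,\qquad\int_{A_k}P_k\leq Cd_k|A_k|,\qquad\cE(P_k)\leq2^{-k(N-\alpha)}d_k .
\label{dk}
\end{equation}
If $X\in A_k$ and $Y\notin A_k^*$, then $|X-Y|\geq|Y|/2$, and so $G(X-Y)\leq CG(Y)$. By dominated convergence, $(G*\mu-P_k)(X_k)\to\int G\mu$ for any sequence $X_k\in A_k$. That is,
\begin{equation}
\sup_{A_k}|h+P_k-h(0)|\to0\quad\mbox{as }k\to\infty .
\label{near}
\end{equation}

2) {\em Cutting off.} For $\chi\in C_c^\infty(\R^N)$ and $\varphi\in\dot H$,
\begin{equation}
\cE\big(\chi(\cdot/\rho)\varphi\big)\leq C_\chi\cE(\varphi)\ \mbox{ for all }\rho>0,\qquad
\lim_{\rho\to0}\cE\big(\chi(\cdot/\rho)\varphi\big)=0 .
\label{mult}
\end{equation}
Indeed, $\cE(\chi\varphi)\leq C\cE(\varphi)+C\int\varphi^2(1+|X|)^{-N-\alpha}\leq C\cE(\varphi)$ by Sobolev's inequality, and the first claim follows by scaling. For $\varphi\in C_c^\infty$ the energy in question is $O(\rho^{N-\alpha})$, so the second claim follows by density.

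3) {\em Part (i).} Take $\chi=1$ on $D_1$, and use $\varphi=\chi(\cdot/\rho)\tilde\phi$ in (\ref{key}). By (\ref{H}) and (\ref{mult}), we can fix $\rho$ so small that $h(0)\geq1/2$. Lemma \ref{l2}, with $b=\rho^\alpha h$, gives
$$\tilde w\geq\delta\rho^\alpha\|w\|\,h\quad\mbox{a.e. in }D_{\rho/2}.$$
For large $k$, (\ref{near}) shows that $A_k\cap\{h<1/4\}\subset\{P_k>1/8\}$. By (\ref{dk}), the set $\{h<1/4\}$ therefore has density zero at $0\in\R^N$. The corresponding set $E\subset\Sigma$ satisfies $\int_{E\cap B_R^+}x_1^2\,dx=o(R^{n+2})$. Separating the strip $x_1<\theta R$, we get
$$|E\cap B_R^+|\leq C\theta R^n+\theta^{-2}o(R^n)\quad\mbox{for every }\theta>0 .$$
So $E$ has density zero at $0$, and (i) holds with $\epsilon=\delta\rho^\alpha/4$.

4) {\em Part (ii).} Take $\rho=1$, and let $w\in\cA$ be the solution with $\tilde w=h$. If $h(0)=0$, then $w/x_1\to0$ at the origin by upper semicontinuity. It remains to show that $h(0)>0$ implies (\ref{H}).

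Suppose $h(0)>0$. By (\ref{near}), there is $k_0$ such that $h+P_k\geq h(0)/2$ on $A_k$ for $k\geq k_0$. Choose a radial $\chi\in C_c^\infty(\R^N\setminus\{0\})$ with $0\leq\chi\leq1$ and $\chi=1$ on $A_0$. Put
$$\Theta_k(X)=\chi(2^kX)\tilde\Theta(X)=2^{k(N-\alpha)/2}(\chi\tilde\Theta)(2^kX).$$
Let $\varphi_k=\Theta_k$ for $0\leq k<k_0$, and $\varphi_k=\Theta_k\min\{1,4P_k/h(0)\}$ for $k\geq k_0$. By (\ref{mult}) and (\ref{dk}),
$$\cE(\varphi_k)\leq Ch(0)^{-2}d_k\quad\mbox{for }k\geq k_0 .$$
Let $\varphi=\sup_k\varphi_k$. Since $|\varphi(X)-\varphi(Y)|^2\leq\sum_k|\varphi_k(X)-\varphi_k(Y)|^2$, its energy is finite. It is radial in $\xi$, it has compact support, and $0\leq\varphi\leq\tilde\Theta\in L^2_{loc}$. Hence $\varphi=\tilde\phi$ for an anti-symmetric $\phi\in H^{\alpha/2}(\R^n)$. By construction, $\varphi=\tilde\Theta$ on $D_1\cap\{h<h(0)/4\}$. Therefore
$$\int_{D_1}c\,(\tilde\Theta-\varphi)^2\leq\frac4{h(0)}\int_{D_1}c\,h\,\tilde\Theta^2\leq\frac{C}{h(0)}\int G\mu<\infty ,$$
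which is (\ref{H}). \qed

{\bf Proof of Theorem \ref{t2}}.

Let $V=r^{-\alpha}m(r)$. We construct a subsolution and a supersolution of $L+V$, both comparable to $\Phi(r)/r$. The ansatz is of WKB type. Its amplitude is chosen so that the leading contribution of the long jumps to the error cancels exactly.

1) {\em Functions of $r$.} On functions of $\xi$ alone, $L$ acts as the fractional Laplacian of $\R^3$. Let $\tau=-\log r$ and $v(X)=W(\tau)$, with $W\in C^2(\R)$ and $\|v\|_*<\infty$. Integration over the spheres of radius $re^\sigma$ gives
\begin{equation}
-r^\alpha Lv=\PV\int_\R\big(W(\tau-\sigma)-W(\tau)\big)K(\sigma)\,d\sigma ,
\label{rad}
\end{equation}
where
$$K(\sigma)=C_{1,\alpha}\,e^{2\sigma}\big(|e^\sigma-1|^{-1-\alpha}-(e^\sigma+1)^{-1-\alpha}\big).$$
By Taylor expansion, $K_1(\sigma):=e^{\alpha\sigma}K(\sigma)-\kappa_0\one_{\{\sigma>0\}}$ satisfies
\begin{equation}
K_1(\sigma)=\left\{\begin{array}{ll}
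O(e^{-2\sigma}),&\sigma\geq1,\\
C_{1,\alpha}|\sigma|^{-1-\alpha}+O(|\sigma|^{-\alpha}),&|\sigma|\leq1,\\
O(e^{-(3+\alpha)|\sigma|}),&\sigma\leq-1 .
\end{array}\right.
\label{K1}
\end{equation}
In $\R^3$ one has the classical formula (see \cite{Kw})
$$\fl r^q=2^\alpha\,\frac{\Gamma(\frac{3+q}2)\,\Gamma(\frac{\alpha-q}2)}{\Gamma(-\frac q2)\,\Gamma(\frac{3+q-\alpha}2)}\,r^{q-\alpha},\qquad-3<q<\alpha .$$
By the reflection and duplication formulas, its right side is $-\kappa(q)r^{q-\alpha}$. Thus
$$\kappa(q)=\PV\int_\R(e^{q\sigma}-1)K(\sigma)\,d\sigma ,$$
and we use this expression for $-1/2\leq q<\alpha$. With $d=(3-\alpha)/2>1/2$, the function $e^{-d\sigma}K(\sigma)$ is even, and so
$$\kappa'(q)=2\int_0^\infty\sigma\sinh((q+d)\sigma)\,e^{-d\sigma}K(\sigma)\,d\sigma>0 .$$
Together with (\ref{K1}), these formulas show that on $[-1/2,\alpha)$
\begin{equation}
\frac{1}{C_0(\alpha-q)^2}\leq\kappa'(q)\leq\frac{C_0}{(\alpha-q)^2},\qquad\kappa(q)=\frac{\kappa_0}{\alpha-q}+O(1),
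\label{kp}
\end{equation}
where $C_0=C_0(\alpha)$.

2) {\em The error of the ansatz.} Suppose that $a\in C^2(\R)$ and $\omega\in C^1(\R)$ satisfy
$$0<a\leq\alpha+\tfrac12,\qquad\inf_{\tau\leq0}a>0,\qquad|a'|+|a''|\leq\omega\leq1,\qquad|\omega'|\leq\omega .$$
Define
$$v_a=e^{-\alpha\tau}a(\tau)\exp\int_0^\tau a,\qquad Q_a(\tau)=-\frac{r^\alpha Lv_a}{v_a}.$$
Then $v_a=O(r^{-1/2})$ as $r\to0$, and $v_a=O(r^{q})$ for some $q<\alpha$ as $r\to\infty$. So $\|v_a\|_*<\infty$. We claim that, with $C_1=C_1(\alpha)$,
\begin{equation}
\big|Q_a(\tau)-\kappa(\alpha-a(\tau))\big|\leq C_1\frac{\omega(\tau)}{a(\tau)} .
\label{err}
\end{equation}

Fix $\tau$, and put $I(\sigma)=\int_{\tau-\sigma}^\tau a$ and
$$E(\sigma)=a(\tau-\sigma)e^{-I(\sigma)}-a(\tau)e^{-a(\tau)\sigma}=\frac{d}{d\sigma}\big(e^{-a(\tau)\sigma}-e^{-I(\sigma)}\big).$$
Since $I(+\infty)=\infty$, we have $\int_0^\infty E\,d\sigma=0$. Hence (\ref{rad}) gives
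$$a(\tau)\big[Q_a(\tau)-\kappa(\alpha-a(\tau))\big]=\PV\int_\R E\,e^{\alpha\sigma}K\,d\sigma=\PV\int_\R E\,K_1\,d\sigma .$$
From $\omega(\tau-\sigma)\leq e^{|\sigma|}\omega(\tau)$, both $|a(\tau-\sigma)-a(\tau)|$ and $|I(\sigma)-a(\tau)\sigma|$ are at most $e^{|\sigma|}\omega(\tau)$. It follows that
$$|E(\sigma)|\leq C\omega(\tau)e^{\sigma}\ \ (\sigma\geq1),\qquad|E(\sigma)|\leq C\omega(\tau)e^{(2+\alpha)|\sigma|}\ \ (\sigma\leq-1).$$
On $[-1,1]$, the $C^3$ norm of $I(\sigma)-a(\tau)\sigma$ is at most $C\omega(\tau)$, and hence so is the $C^2$ norm of $E$. Also $E(0)=0$. We integrate these bounds against (\ref{K1}). The term $E'(0)\sigma|\sigma|^{-1-\alpha}$ has principal value zero on $[-1,1]$, and everything else is absolutely integrable. This proves (\ref{err}).

3) {\em The choice of $a$.} Let $a_0(\tau)=\alpha-\kappa^{-1}(m(e^{-\tau}))\in(0,\alpha]$ for $\tau\geq0$. By (\ref{kp}), the map $q\mapsto1/(1+\kappa(q))$ is bi-Lipschitz on $[0,\alpha)$. So $a_0$ has bounded variation, and
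\begin{equation}
a_0(\tau)\asymp\frac1{1+m(e^{-\tau})},\qquad\tau\geq0 .
\label{a0}
\end{equation}
For a number $T\geq1$ to be chosen, redefine $a_0(\tau)=a_0(T)$ for all $\tau\leq T$. This preserves (\ref{a0}), with constants depending on $T$. Let $\omega_j$ be the oscillation of $a_0$ on $[j-3,j+3]$. Then $\sum_{j\in\mathbb Z}\omega_j$ is at most six times the variation of $a_0$ on $[T,\infty)$, which tends to $0$ as $T\to\infty$.

Take the supremum and the infimum of $a_0$ over $(\tau-1,\tau+1)$, and convolve these functions of $\tau$ with a fixed mollifier supported in $(-1,1)$. This gives smooth functions $\underline a\leq a_0\leq\overline a\leq\alpha$, both comparable to $a_0$ by (\ref{dbl}). For $|\tau-j|\leq1$, their difference and their first two derivatives are bounded by an absolute constant times $\omega_j$. Set
$$\theta=\min\Big\{1,\frac1{6C_0C_1}\Big\},\qquad\omega(\tau)=C_2\sum_{j\in\mathbb Z}\frac{\omega_j}{\cosh(\theta(\tau-j))},$$
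where the absolute constant $C_2$ is so large that $\omega$ dominates each of $\overline a-\underline a$, $|\overline a'|+|\overline a''|$ and $|\underline a'|+|\underline a''|$. Then $\omega\in L^1(\R)$ and $|\omega'|,|\omega''|\leq\theta\omega$. Now fix $T$ so that $\omega\leq\theta/6$, and let
$$a_+=\overline a\,(1+\omega/\theta),\qquad a_-=\underline a\,(1-\omega/\theta).$$
The product rule gives $|a_\pm'|+|a_\pm''|\leq6\omega$, so step 2) applies to $a_\pm$ with $6\omega$ in place of $\omega$. By (\ref{kp}),
\begin{align*}
\kappa(\alpha-a_-)-\kappa(\alpha-\underline a)&\geq\frac1{C_0}\Big(\frac1{a_-}-\frac1{\underline a}\Big)=\frac{\omega}{C_0\theta a_-}\geq\frac{6C_1\omega}{a_-},\\
\kappa(\alpha-\overline a)-\kappa(\alpha-a_+)&\geq\frac1{C_0}\Big(\frac1{\overline a}-\frac1{a_+}\Big)=\frac{\omega}{C_0\theta a_+}\geq\frac{6C_1\omega}{a_+}.
\end{align*}
These gains absorb the error (\ref{err}), so $Q_{a_+}\leq\kappa(\alpha-a_0)\leq Q_{a_-}$. The middle term equals $m(r)$ for $\tau\geq T$. Writing $v_\pm=v_{a_\pm}$, we conclude that
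\begin{equation}
Lv_-+Vv_-\leq0\leq Lv_++Vv_+\quad\mbox{for }0<r\leq e^{-T}.
\label{bar}
\end{equation}
Moreover, $a_\pm\asymp a_0$ and $|a_\pm-a_0|\leq C\omega\in L^1(\R)$. By (\ref{a0}),
\begin{equation}
v_\pm\asymp\Phi(r)/r\leq1\quad\mbox{for }0<r\leq1 .
\label{size}
\end{equation}

4) {\em Part (i).} We have $L\tilde w+V\tilde w\geq0$ in $D_\rho\setminus Z$. The function $Lv_-+Vv_-$ is bounded for $e^{-T}\leq r\leq1$. Replacing $v_-$ by $v_-\one_{\{r<2\}}$ changes $Lv_-$ by a bounded amount in $D_1$. Hence, by (\ref{bar}) and (\ref{size}), a small multiple $b$ of $v_-\one_{\{r<2\}}$ satisfies $0\leq b\leq\rho^\alpha$, and $Lb+Vb\leq1$ in $D_1\setminus Z$. Lemma \ref{l2} and (\ref{size}) give (i).

5) {\em Part (ii).} Existence follows from Lemma \ref{l3}. Any such solution satisfies $0\leq\tilde w\leq1$, and $L\tilde w+V\tilde w\leq0$ in $D_1\setminus Z$. Let $R=e^{-T}$ and $X_0\in Z\cap D_{1/2}$. Apply Lemma \ref{l2} in $D_R(X_0)$ with $v=v_+$ and $b=R^\alpha\tilde w$. Since $M_{v_+}(X_0,R)$ does not depend on $X_0$, we get $\tilde w\leq Cv_+\leq C\Phi(r)/r$ in $D_{1/2}\cap\{r<R/2\}$. In the rest of $D_{1/2}$, we have $\tilde w\leq1\leq C\Phi(r)/r$. \qed

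{\bf Proof of (\ref{rates}) and of Corollary \ref{c1}}.

By (\ref{kp}), $\kappa^{-1}(m)\asymp\min\{m,1\}$. If $\int_0^1\min\{m,1\}\,ds/s$ is finite, then $m$ is bounded, by (\ref{dbl}). This gives the first line of (\ref{rates}), and also $\Phi(t)=o(t)$ when $\int_0^1m\,ds/s=\infty$. The second line is immediate. For the other two, write
$$\Phi(t)=\frac{t^{1+\alpha}}{1+m(t)}\exp\int_t^1\big(\alpha-\kappa^{-1}(m(s))\big)\frac{ds}s ,$$
and use that $\alpha-\kappa^{-1}(m)=\kappa_0/m+O(m^{-2})$ as $m\to\infty$.

For the corollary, since $\ell\geq0$, it suffices to show that $w(te_1)/t^{1+\beta}\to\infty$. In cases (a) and (b) this follows from Theorem \ref{t2}(i) and (\ref{rates}), with $\rho$ small. We take $m\equiv\kappa(q)$ with $q<\beta$ in (a), and $m=A|\log t|$ with $A<\kappa_0$ in (b).

In case (c), given $\epsilon>0$, choose $\rho\leq 1$ so that $c\leq\epsilon x_1^{-\beta}$ in $B_\rho^+$, and let $b=r^\beta\zeta_s/(2\epsilon)$. Since $\beta>\alpha$, the function $L(r^\beta\zeta_1)$ is bounded, and scaling gives $|Lb|\leq Cs^{\beta-\alpha}/\epsilon$. For small $s$ we thus have $0\leq b\leq\rho^\alpha$ and $Lb+\epsilon r^{-\beta}b\leq1$. By Lemma \ref{l2},
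$$\liminf_{t\to0^+}\frac{w(te_1)}{t^{1+\beta}}\geq\frac{\delta\|w\|}{2\epsilon},$$
and $\epsilon$ is arbitrary.

For sharpness, let $c=x_1^{-\alpha}m(x_1)$ in $B_1^+$, where $m(t)$ is $\kappa(\beta)$, $\kappa_0|\log t|$ or $At^{\alpha-\beta}$, respectively. The solution from Lemma \ref{l3} is continuous in $\Sigma$, because $\mu$ is integrable and locally bounded off $Z$. By Theorem \ref{t2}(ii) and (\ref{rates}), it is $O(x_1^{1+\beta})$ near $0$, so $\ell=0$. \qed

{\bf Proof of Theorem \ref{t3}}.

The inverse $\psi=g^{-1}$ is convex, so $\psi(t)/t$ is positive and nondecreasing. By Fubini's theorem, (\ref{O}) is equivalent to
\begin{equation}
\int_0^1\frac{\psi(t)}{t^{2+\alpha}}\,dt=\infty .
\label{O2}
\end{equation}
If $\alpha>1$, we take $\gamma=0$. To prove (i), let $v=\tilde w$, so that $Lv\geq-g(rv)/r$ in $D_1\setminus Z$. For $0<R\leq1$, put
$$M(R)=M_v(0,R),\qquad y(R)=R\,M(R).$$
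The function $M$ is positive, decreasing and $C^1$.

1) {\em One good scale suffices.} Fix $R$, and let $\ell=\delta R^\alpha M(R)$. Let $U(\xi)$ be the Riesz potential of order $\alpha$ in $\R^3$ of $\one_{\{r<R\}}\,g(\ell r)/r$. This density is radially nonincreasing, so
$$0\leq U\leq C\int_0^Rg(\ell t)\,t^{\alpha-2}\,dt\leq C_3\,g(\ell R)R^{\alpha-1},$$
where we used $g(\ell t)\leq(t/R)^\gamma g(\ell R)$ and $\gamma>1-\alpha$. For $b=\ell-U$ we have
$$L(b-v)\leq\frac{g(rv)-g(\ell r)}{r}\quad\mbox{in }D_R\setminus Z,$$
and the right side is nonpositive where $b>v$. By Lemma \ref{l1}, $v\geq\ell-U$ in $D_{R/2}$. If $C_3\,g(\ell R)R^{\alpha-1}\leq\ell/2$ for some $R$, this proves (i).

Suppose there is no such $R$. With $\epsilon_0=\delta/(2C_3)$, this means that
\begin{equation}
\psi(\epsilon_0y(R))<\delta R^\alpha y(R)\quad\mbox{for all }0<R\leq1 .
\label{bad}
\end{equation}
Since $\psi(t)/t$ is positive and nondecreasing, $y(R)\to0$ as $R\to0$.

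2) {\em A lower bound at every scale.} Choose $X_1=(\xi,0)$ with $|\xi|=R/2$. In $D_{R/4}(X_1)$ we have $R/4\leq r\leq R$. Also $M_v(X_1,R/4)\geq M(R)$. Let $\epsilon=\min\{\epsilon_0/16,\delta/4\}$, and let $b$ be the constant $\psi(\epsilon y(R))/R$. By convexity and (\ref{bad}),
$$b\leq\frac{\delta}{16}R^\alpha M(R)\leq\delta(R/4)^\alpha M(R).$$
At the points of $D_{R/4}(X_1)$ where $v<b$, we have $g(rv)/r\leq4\epsilon y(R)/R\leq\delta M(R)$. So Lemma \ref{l1} gives
$$v\geq\psi(\epsilon y(R))/R\quad\mbox{a.e. in }D_{R/8}(X_1).$$

3) {\em A differential inequality.} By step 2),
$$-M'(R)=(N+\alpha)\int_{\R^N}\frac{v(Y)\,dY}{(R+|Y|)^{N+\alpha+1}}\geq\frac{\psi(\epsilon y)}{C\,R^{2+\alpha}} .$$
Since $y'/y=1/R+M'/M\leq1/R$, it follows that
$$(M^{-\alpha})'\geq\frac{\psi(\epsilon y)}{C\,y^{1+\alpha}}\,\frac1R\geq\frac{\psi(\epsilon y)}{C\,y^{2+\alpha}}\,y' .$$
Integrating from $R$ to $1$, we obtain
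$$\int_{y(R)}^{y(1)}\frac{\psi(\epsilon t)}{t^{2+\alpha}}\,dt\leq C\,M(1)^{-\alpha}.$$
As $y(R)\to0$, this contradicts (\ref{O2}). Part (i) is proved.

4) {\em Part (ii).} If (\ref{O2}) fails, then $\sum_{k\geq0}2^{k(1+\alpha)}\psi(2^{-k})<\infty$. Take $0\leq\chi\in C_c^\infty((1/4,2))$ with $\chi=1$ on $[1/2,1]$, and let
$$v=\sum_{k\geq k_0}2^k\psi(2^{-k})\,\chi(2^kr).$$
Then $v=o(r^\alpha)$ as $r\to0$. If $k_0$ is large, then
$$|Lv|\leq C\sum_{k\geq k_0}2^{k(1+\alpha)}\psi(2^{-k})\leq1 .$$
For $0<r<2^{-k_0}$ we have $v\geq\psi(r)/r$, and hence $g(rv)/r\geq1\geq-Lv$. The function $w$ with $\tilde w=v$ has the required properties. \qed

\begin{rem}
Theorems \ref{t1} and \ref{t3} remain true, with the same conditions (\ref{H}) and (\ref{O}), for the operators $\PV\int(w(x)-w(y))J(|x-y|)\,dy$, where $J\in C^1(0,\infty)$, $J(\infty)=0$ and $-J'(t)\asymp t^{-n-1-\alpha}$. Indeed, (\ref{boch}) then holds with the operator $L$ whose kernel is $-J'(|X|)/(2\pi|X|)\asymp|X|^{-N-\alpha}$; see \cite{DKTV}. By \cite{CK}, its heat kernel is continuous and comparable to $\min\{t^{-N/\alpha},t|X|^{-N-\alpha}\}$. So its fundamental solution is continuous off $0$ and comparable to $|X|^{\alpha-N}$, and likewise for the induced operator in $\R^3$. These bounds, with translation and rotation invariance, are all that the three lemmas and the two proofs use about $L$.
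\end{rem}

\end{document}
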